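\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float}
\usepackage{algorithm}
\usepackage{hyperref}

\let\epsilon=\varepsilon
\newcommand{\din}{\delta^{in}}
\newcommand{\dout}{\delta^{out}}
\newcommand{\Solve}{\textsc{Solve}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof of a Constant-Factor Approximation for Quasi-bipartite Directed Steiner Tree on Minor-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Friggstad and Mousavi proved that quasi-bipartite \textsc{Directed Steiner Tree} can be approximated within $O(h\sqrt{\log h})$ on $K_h$-minor-free graphs and within $20$ on planar graphs, in both cases relative to the cut-based linear programming relaxation. We give a short proof of these results, and it lowers the planar factor to $6$.

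The algorithm is a local-ratio version of the classical algorithm for minimum-cost arborescences, with one additional operation. This operation turns a Steiner node of low degree into a terminal and moves the price of reaching it onto its outgoing edges. The analysis is an induction with one inequality per operation.
\end{abstract}

\section{Introduction}

An instance of \textsc{Directed Steiner Tree} (DST) consists of a digraph $G=(V,E)$ on $n$ vertices, edge costs $c\geq 0$, a root $r$, and terminals $X\subseteq V\setminus\{r\}$. A \emph{solution} is an arborescence in $G$ that is rooted at $r$ and contains $X$, and we seek the cheapest one. The vertices of $Q:=V\setminus(X\cup\{r\})$ are the \emph{Steiner nodes}. The instance is \emph{quasi-bipartite} if no edge has both ends in $Q$.

For general instances, polynomial time suffices for a ratio of $O(|X|^\epsilon)$ for each fixed $\epsilon>0$ \cite{CCC99}, and quasi-polynomial time for $O(\log^2|X|/\log\log|X|)$ \cite{GLL19}. Write $\din(S)$ and $\dout(S)$ for the edges entering and leaving a vertex set $S$. The usual relaxation of the problem is
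\begin{equation}\label{lp}
\min\Big\{\sum_{e\in E}c(e)x_e \;:\; x\geq 0,\quad x(\din(S))\geq 1\ \text{ for all } S\subseteq V\setminus\{r\} \text{ with } S\cap X\neq\emptyset\Big\}.
\tag{\textbf{LP}}
\end{equation}
It is exact when $Q=\emptyset$ \cite{Edm67}, but in general its integrality gap is polynomially large \cite{ZK02,LL21}.

Two restrictions are known to help. Quasi-bipartite instances, which still contain \textsc{Set Cover}, have an $O(\log|X|)$-approximation \cite{HF12} and integrality gap $O(\log|X|)$ \cite{FKS16}. Planar instances have an $O(\log|X|)$-approximation \cite{FM23} and integrality gap $O(\log^2|X|)$ \cite{CJK24}. Under both restrictions together, Friggstad and Mousavi \cite{FM21} obtained the factor $20$. Their main theorem gives the factor $O(h\sqrt{\log h})$ for quasi-bipartite instances without a $K_h$ minor. That theorem is the subject of this paper, and theirs is the only earlier proof of it that we know.

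\subsection{Primal-dual and local-ratio approximations}

Primal-dual algorithms give constant factors for undirected node-weighted Steiner problems on planar and minor-free graphs \cite{DHK14,Mol13}. Their analyses exploit the sparsity of a bipartite minor whose sides are the current components and the Steiner nodes. The proof in \cite{FM21} carries this idea over to digraphs. Since the plain primal-dual method fails there, it sorts payments into antenna, killer and expansion buckets and bounds each kind by its own charging scheme. The scheme for expansion edges builds an auxiliary graph, rearranges a shortest-path arborescence in it, and then distributes tokens.

We keep the bipartite minor, and we also rely on the following earlier ideas. Subtracting costs and contracting zero-cost cycles is the arborescence algorithm of Chu and Liu \cite{CL65} and Edmonds \cite{Edm67}. The local-ratio method is due to Bar-Yehuda and Even \cite{BE85}, and an analysis of it against a fractional solution appears in \cite{BHN06}. Our active trees resemble the components with a head and a body in \cite{FKS16}. Finally, Bansal and Umboh \cite{BU17} round the dominating set relaxation on sparse graphs by splitting the incidences into a part with small sets and a part with small frequencies. Our promotion and reduction steps correspond to those two parts.

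\subsection{Our contributions}

We prove the main theorem of \cite{FM21} in full, together with a stronger form of its planar version.

\begin{theorem}\label{thm:minor}
Given a quasi-bipartite DST instance on a $K_h$-minor-free graph, one can find in polynomial time a solution whose cost is at most $O(h\sqrt{\log h})$ times the optimum of \eqref{lp}. This bounds both the approximation ratio and the integrality gap.
\end{theorem}

\begin{remark}\label{rem:general}
The algorithm is not given $h$, and the exponent of its running time is an absolute constant. If all simple minors of the graph have average degree at most an integer $d\geq1$, the factor is $2d$.
\end{remark}

\begin{theorem}\label{thm:planar}
On planar quasi-bipartite instances, the same algorithm finds a solution whose cost is at most $6$ times the optimum of \eqref{lp}.
\end{theorem}

The new ingredient is the \emph{promotion} of a Steiner node to a terminal, with the flow argument that pays for it (Lemma~\ref{lem:promote}). It lets us treat one low-degree vertex at a time. As a result, no dual variables, buckets, reverse deletion or global charging are needed, and the only property of the solution we use is that its in-degrees are at most one. The outside facts we use are the max-flow min-cut theorem and the two edge bounds in Theorem~\ref{thm:density}.

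\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes conventions and states the edge bounds. Section~\ref{sec:obstacle} motivates promotion and is not needed for the proofs. Section~\ref{sec:alg} gives the algorithm. Section~\ref{sec:analysis} analyzes its steps one by one and derives Theorems~\ref{thm:minor} and~\ref{thm:planar}.

\section{Preliminaries}\label{sec:prelim}

All instances below are quasi-bipartite and have a solution. Parallel edges are allowed. A vector is \emph{feasible} for an instance if it satisfies the constraints of \eqref{lp}. Minors always refer to the underlying undirected graph.

We assume that there are no loops, that no edge enters $r$, and that $r$ can reach every vertex. To arrange this, delete the offending edges and the set $U$ of unreachable vertices. A feasible vector remains feasible, because the edges entering a set $S\not\ni r$ afterwards are those that entered $S\cup U$ before.

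\begin{definition}
For an integer $d\geq 1$, a graph is \emph{$d$-sparse} if each of its nonempty simple bipartite minors has a vertex of degree at most $d$.
\end{definition}

This property passes to minors, and every graph on $n$ vertices is $n$-sparse.

\begin{theorem}[Kostochka \cite{Kos84}, Thomason \cite{Tho84}; Euler's formula]\label{thm:density}
A simple graph on $m\geq 1$ vertices has $O(h\sqrt{\log h})\cdot m$ edges if it is $K_h$-minor-free, and fewer than $2m$ edges if it is bipartite and planar.
\end{theorem}

Thus $K_h$-minor-free graphs are $O(h\sqrt{\log h})$-sparse, and planar graphs are $3$-sparse.

\section{The standard local-ratio step and its obstacle}\label{sec:obstacle}

The arborescence algorithm subtracts the same amount from all edges entering a terminal $t$. This stalls once an edge from a Steiner node to $t$ has cost zero, since that Steiner node may still be expensive to reach. The natural remedy is to subtract from the edges entering $N\cup\{t\}$, where $N$ is the set of Steiner in-neighbours of $t$. A feasible vector is only guaranteed to enter this set once, whereas an arborescence may enter it $|N|+1$ times. So the remedy is good when $N$ is small. The planar example in \cite[Section~3]{FM21} shows the damage that a large $N$ can do.

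Sparsity provides a vertex of low degree, but that vertex may be a Steiner node $s$. In that case we make $s$ free to reach and charge its price to every edge leaving it. A fractional solution can be thinned to use $s$ for only a few destinations, so it pays this price only a few times.

\section{Our local-ratio algorithm}\label{sec:alg}

For a Steiner node $s$, let the \emph{price} $p(s)$ be the least cost of an edge entering $s$.

\begin{definition}
An edge is \emph{free} if its cost is zero and its tail is not a Steiner node. A terminal is \emph{active} if no free edge enters it.
\end{definition}

Form a set $F$ by choosing, for each inactive terminal, one free edge entering it. The graph $(X\cup\{r\},F)$ has in-degrees at most one. So if it has no directed cycle, it is a disjoint union of arborescences whose roots are $r$ and the active terminals. We call those rooted at active terminals the \emph{active trees}.

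Algorithm~\ref{alg} has an integer parameter $d$ with $1\leq d\leq n$, which stays fixed throughout the recursion. Each recursive step builds an instance $I'$ with costs $c'$ and computes $T':=\Solve(I')$.

\begin{algorithm}[H]
\caption{$\Solve(I)$ for an instance $I=(G,c,r,X)$}\label{alg}
Choose $F$ as above and perform the first step that applies. If none applies, the run fails.
\begin{enumerate}
\item \textbf{Contraction.} \emph{$F$ contains a directed cycle $C$.}

Obtain $I'$ by contracting $C$ to one terminal and discarding loops. Exactly one edge of $T'$ enters $C$, say at the vertex $v$. Return $T'$ together with all edges of $C$ except the one entering $v$.

\item \textbf{Stop.} \emph{There is no active terminal.} Return $F$.

\item \textbf{Promotion.} \emph{Some Steiner node $s$ has $p(s)=0$, or has edges into at most $d$ active trees.}

Obtain $I'$ by making $s$ a terminal, subtracting $p(s)$ from the cost of each edge entering $s$, and adding $p(s)$ to the cost of each edge leaving $s$. Return $T'$, with $s$ deleted if it is a leaf.

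\item \textbf{Reduction.} \emph{Some active terminal $t$ has a set $N$ of Steiner in-neighbours with $|N|\leq d$.}

Define
\[
w(e):=\begin{cases}
1 & \text{if $e$ enters $t$ and its tail is not a Steiner node,}\\
1/d & \text{if the head of $e$ is in $N$,}\\
0 & \text{otherwise.}
\end{cases}
\]
Let $\epsilon:=\min\{c(e)/w(e):w(e)>0\}$, and obtain $I'$ by setting $c':=c-\epsilon w$. Return $T'$.
\end{enumerate}
\end{algorithm}

In a reduction, every edge entering $N\cup\{t\}$ has $w(e)>0$. Such an edge exists because $r$ reaches $t$, so $\epsilon$ is well defined. Every step keeps the costs nonnegative and preserves quasi-bipartiteness and the conventions of Section~\ref{sec:prelim}. The graph of $I'$ is always a minor of $G$. By induction, whatever $\Solve(I)$ returns is a solution of $I$.

\section{The analysis}\label{sec:analysis}

We compare the output with the fractional cost in which edges entering Steiner nodes count $d$ times:
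\[
\Phi_I(x):=\sum_{e=(u,v):\,v\in X}c(e)x_e\;+\;d\sum_{e=(u,v):\,v\in Q}c(e)x_e .
\]
The goal is to show that $T:=\Solve(I)$ has $c(T)\leq 2\Phi_I(x)$ for every feasible $x$. This will follow by induction if, for each recursive step and each $x$ feasible for $I$, we find $x'$ feasible for $I'$ with
\begin{equation}\label{eq:step}
c(T)-c'(T')\;\leq\;2\big(\Phi_I(x)-\Phi_{I'}(x')\big).
\end{equation}
We first check that the algorithm finishes, and then prove \eqref{eq:step} for the three steps.

\subsection{Termination}

The next lemma is the only use of sparsity.

\begin{lemma}\label{lem:applies}
If $G$ is $d$-sparse, then some step applies.
\end{lemma}
\begin{proof}
Suppose that neither of the first two steps applies, so there is at least one active tree. Let $H$ be the simple bipartite graph whose sides are the Steiner nodes and the active trees, in which $s$ is adjacent to a tree if $G$ has an edge from $s$ into that tree. The trees are disjoint, connected and free of Steiner nodes, so $H$ is a minor of $G$. Hence $H$ has a vertex of degree at most $d$. If it is a Steiner node, that node can be promoted. If it is an active tree, the root of that tree has at most $d$ Steiner in-neighbours and allows a reduction.
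\end{proof}

\begin{lemma}\label{lem:time}
On any instance, $\Solve$ makes at most $4n$ recursive calls and runs in polynomial time.
\end{lemma}
\begin{proof}
Let $a$ be the number of vertices that no free edge enters. We show that each recursive step decreases $2|V|+|Q|+a$, which is initially at most $4n$.

A contraction decreases $|V|$ and increases $a$ by at most one. A promotion decreases $|Q|$, and free edges stay free. In a reduction, free edges stay free and an edge attaining the minimum $\epsilon$ becomes free. No free edge entered its head before, because $t$ is active and, as promotion did not apply, all prices were positive. So $a$ decreases.

Each call at most doubles the largest cost and multiplies a common denominator of the costs by at most $d$. All numbers therefore have polynomial length.
\end{proof}

\subsection{The cost of a contraction}

\begin{lemma}\label{lem:contract}
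A contraction satisfies \eqref{eq:step}.
\end{lemma}
\begin{proof}
The edges of $C$ cost nothing, so $c(T)=c'(T')$. Let $x'$ be the restriction of $x$ to the edges of $I'$. Each constraint of $I'$ is a constraint of $I$, so $x'$ is feasible. All vertices of $C$ are terminals, so the surviving edges keep their coefficients in $\Phi$, and $\Phi_{I'}(x')\leq\Phi_I(x)$.
\end{proof}

\subsection{The cost of a promotion}

\begin{lemma}\label{lem:promote}
A promotion satisfies \eqref{eq:step}.
\end{lemma}
\begin{proof}
Put $p:=p(s)$. The tree $T$ either avoids $s$, or has one edge entering $s$ and at least one leaving it. In both cases $c(T)\leq c'(T)\leq c'(T')$. It remains to find a feasible $x'$ with $\Phi_{I'}(x')\leq\Phi_I(x)$.

Let $e^*$ be a cheapest edge entering $s$, so that $c'$ vanishes on $F\cup\{e^*\}$. Let $t_1,\dots,t_k$ be the roots of the active trees into which $s$ has edges. By the max-flow min-cut theorem, for each $i$ there is a unit flow $f_i\leq x$ from $r$ to $t_i$. Define
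\[
x'_e:=\begin{cases}
\max_i f_i(e) & \text{if $e$ leaves $s$ (this is $0$ if $k=0$),}\\
x_e+1 & \text{if } e\in F\cup\{e^*\},\\
x_e & \text{otherwise.}
\end{cases}
\]
Note that $x'\geq f_i$ on all edges, for every $i$.

\medskip\noindent\textbf{Feasibility.}
Let $S\subseteq V\setminus\{r\}$ meet $X\cup\{s\}$. If an edge of $F\cup\{e^*\}$ enters $S$, then $x'(\din(S))\geq1$. Assume that none does. There are two cases.
\begin{itemize}
\item Some edge $(s,v)$ enters $S$. Then $v$ is a terminal. As no edge of $F$ enters $S$, the root of the tree of $F$ containing $v$ also lies in $S$. This root is not $r$, so it is some $t_i$, and $x'(\din(S))\geq f_i(\din(S))\geq 1$.
\item No edge with tail $s$ enters $S$. Then $x'\geq x$ on $\din(S)$. Moreover $S$ meets $X$, since if $s\in S$ then the tail of $e^*$ lies in $S$ and is a terminal. Hence $x'(\din(S))\geq x(\din(S))\geq1$.
\end{itemize}

\noindent\textbf{Cost.}
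Let $z:=x(\din(s))$ and $K:=\sum_{e\in\din(s)}c(e)x_e$, so that $K\geq pz$. Flow conservation at $s$ gives
\[
x'(\dout(s))\leq\sum_{i=1}^k f_i(\dout(s))=\sum_{i=1}^k f_i(\din(s))\leq kz .
\]
The edges leaving $s$ end at terminals and satisfy $x'_e\leq x_e$. Their contribution to $\Phi$ therefore grows by at most $pkz$, which is at most $dpz$ because $p=0$ or $k\leq d$. The edges entering $s$ contribute $dK$ to $\Phi_I(x)$. Since $s$ is a terminal of $I'$, they contribute only $K-pz$ to $\Phi_{I'}(x')$. No other contribution changes, so
\[
\Phi_{I'}(x')-\Phi_I(x)\;\leq\; dpz+(K-pz)-dK\;=\;-(d-1)(K-pz)\;\leq\;0. \qedhere
\]
\end{proof}

\subsection{The cost of a reduction}

\begin{lemma}\label{lem:reduce}
A reduction satisfies \eqref{eq:step}.
\end{lemma}
\begin{proof}
The arborescence $T=T'$ has at most one edge entering each vertex, so
\[
c(T)-c'(T')=\epsilon\, w(T)\leq\epsilon\,(1+|N|/d)\leq2\epsilon .
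\]
Take $x':=x$. The factor $d$ in $\Phi$ cancels the factor $1/d$ in $w$, and every edge entering $N\cup\{t\}$ has $w(e)>0$. Hence
\[
\Phi_I(x)-\Phi_{I'}(x)=\epsilon\sum_{e:\,w(e)>0}x_e\;\geq\;\epsilon\, x\big(\din(N\cup\{t\})\big)\;\geq\;\epsilon. \qedhere
\]
\end{proof}

\subsection{Putting everything together}

\begin{proof}[Proof of Theorems~\ref{thm:minor} and~\ref{thm:planar} and Remark~\ref{rem:general}]
Run $\Solve$ once for each $d=1,\dots,n$, discard the runs that fail, and output the cheapest solution found. By Lemma~\ref{lem:time} this takes polynomial time, with an absolute exponent.

Consider the least $d$ for which $G$ is $d$-sparse. All graphs in that run are minors of $G$, so by Lemma~\ref{lem:applies} the run does not fail. We claim that each of its calls returns a tree $T$ with $c(T)\leq2\Phi_I(x)$ for all $x$ feasible for its instance $I$. The last call returns $F$, which has cost zero. For any other call, Lemma~\ref{lem:contract}, \ref{lem:promote} or~\ref{lem:reduce} provides a feasible $x'$ satisfying \eqref{eq:step}. By induction $c'(T')\leq2\Phi_{I'}(x')$, and adding this to \eqref{eq:step} proves the claim.

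Apply the claim to the input instance and an optimal solution $x$ of \eqref{lp}. This gives
\[
c(T)\leq 2\Phi_I(x)\leq 2d\sum_{e\in E}c(e)x_e ,
\]
which proves Remark~\ref{rem:general}. By Theorem~\ref{thm:density}, $d=O(h\sqrt{\log h})$ if $G$ is $K_h$-minor-free, and $d\leq3$ if $G$ is planar. The two theorems follow.
\end{proof}

\end{document}
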